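\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{theorem*}{Theorem}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}

\title{Induced minors and the (un)decidability of graph class containment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is undecidable, given a graph $H$ and a finite set of graphs $\Fc$, whether some $\Fc$-free graph has $H$ as an induced minor. This holds for a fixed $H$ on ten vertices, and also for a fixed $\Fc$. It proves the conjecture of Carter and Trotignon that the graph class containment problem is undecidable. We then determine exactly which combinations of forbidden subgraphs, minors and topological minors, induced or not, make the containment problem decidable. Finally, we answer another of their questions by showing that one can decide whether a given graph is an induced minor of a (theta, triangle)-free graph.
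\end{abstract}

\section{Introduction}

All graphs are finite and simple. We consider six \textit{containment relations}: subgraph, minor, topological minor, and their induced versions. A \textit{forbidden structure} is either a graph together with one of these relations, or one of the four families of Truemper configurations (thetas, pyramids, prisms and wheels), which are forbidden as induced subgraphs. Carter and Trotignon~\cite{ct} studied the following \textit{containment problem}.

\begin{problem}\label{prob:general}
Two finite lists of forbidden structures define graph classes $\Sc$ and $\Sc'$. Decide from the lists whether $\Sc\subseteq\Sc'$.
\end{problem}

They singled out two special cases and left the decidability of both open~\cite[Problems~1.3 and~1.2]{ct}. As usual, a graph is \textit{$\Fc$-free} if it has no induced subgraph in $\Fc$.

\begin{problem}\label{prob:F}
Decide, for a graph $H$ and a finite set of graphs $\Fc$, whether $H$ is an induced minor of some $\Fc$-free graph.
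\end{problem}

\begin{problem}\label{prob:theta}
Decide, for a graph $H$, whether $H$ is an induced minor of some (theta, triangle)-free graph.
\end{problem}

The main theorem of~\cite{ct} is that a generalization of all three problems, \textit{pathograph realization}, is undecidable. There one looks for an $\Fc$-free graph made of prescribed vertices and of induced paths with prescribed ends. An induced minor gives no such control over the shape of the host graph, and the undecidability of Problem~\ref{prob:general} was left as a conjecture~\cite[Conjecture~1.8]{ct}. In Section~\ref{sec:undecidable} we prove it in the following strong form.

\begin{theorem}\label{thm:main}
Problem~\ref{prob:F}, and hence Problem~\ref{prob:general}, is undecidable. Moreover:
\begin{enumerate}
\item there is a graph $H_0$ on ten vertices such that Problem~\ref{prob:F} is undecidable with $H=H_0$ fixed;
\item there is a finite set $\Fc_0$ such that Problem~\ref{prob:F} is undecidable with $\Fc=\Fc_0$ fixed.
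\end{enumerate}
Both statements remain true if the members of $\Fc$ are forbidden as induced topological minors.
\end{theorem}

The proof also recovers the main theorem of~\cite{ct} for one explicit pathograph. We borrow from~\cite{ct} the idea of storing data in the non-edges between two almost completely joined cycles. That paper, following Braunfeld~\cite{braunfeld}, stores a Wang tiling. We store a solution of Post's correspondence problem, for which a \textit{matching} of non-edges is enough. With so few non-edges, no branch set can meet both cycles, and this gives the missing control.

These graphs are dense. In Section~\ref{sec:sparse} we give a sparse construction, which uses no forbidden induced subgraphs.

\begin{theorem}\label{thm:sparse}
It is undecidable, given a graph $H$, a finite set of graphs $\Fc$ and an integer $n$, whether some graph with at most $n$ vertices of degree at least $5$ has $H$, but no member of $\Fc$, as an induced minor.
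\end{theorem}

\subsection{Decidable versions}

Two decidable cases of Problem~\ref{prob:general} are found in~\cite{ct}. In one, $\Sc$ is defined using only the three non-induced relations. In the other, $\Sc'$ is defined using only induced subgraphs, induced topological minors and Truemper configurations. In Section~\ref{sec:decidable} we extend the latter:

\begin{theorem}\label{thm:noim}
Problem~\ref{prob:general} is decidable if the list defining $\Sc'$ has no forbidden induced minor.
\end{theorem}

Together, these results settle every combination of the six relations.

\begin{theorem}\label{thm:dichotomy}
Let $\Ac$ and $\Bc$ be sets of containment relations. Restrict Problem~\ref{prob:general} to inputs where $\Sc$ is defined using relations in $\Ac$ and $\Sc'$ using relations in $\Bc$. The restricted problem is decidable if and only if at least one of the following holds:
\begin{enumerate}
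\item $\Bc$ does not contain the induced minor relation;
\item $\Ac\subseteq\{\text{subgraph},\ \text{minor},\ \text{topological minor}\}$;
\item $\Ac\subseteq\{\text{minor},\ \text{induced minor}\}$.
\end{enumerate}
\end{theorem}

We do not classify all the cases in which $\Sc$ forbids Truemper configurations and $\Sc'$ forbids an induced minor. In Section~\ref{sec:theta} we settle the one asked about in~\cite{ct}.

\begin{theorem}\label{thm:theta}
Problem~\ref{prob:theta} is decidable. More generally, Problem~\ref{prob:general} is decidable if the list defining $\Sc$ forbids thetas and the triangle.
\end{theorem}

The treewidth of (theta, triangle)-free graphs is at most logarithmic in the number of vertices~\cite{achs3}, but it is unbounded~\cite{st}, and their structure is not fully understood (see~\cite{mt}). What we need is the following bound.

\begin{theorem}\label{thm:cover}
There is a computable function $f$ such that every (theta, triangle)-free graph whose vertices can be covered by $k$ induced paths has treewidth at most $f(k)$.
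\end{theorem}

\section{Preliminaries}

\subsection{Definitions}

We often identify a vertex set with the subgraph it induces. Two disjoint sets are \textit{anticomplete} if no edge joins them. A \textit{model} of $H$ in $G$ is a family of disjoint nonempty connected \textit{branch sets} $B_v\subseteq V(G)$, $v\in V(H)$, such that an edge joins $B_u$ to $B_v$ exactly when $uv\in E(H)$. The graph $H$ is an \textit{induced minor} of $G$ if it has a model in $G$, and an \textit{induced topological minor} if a subdivision of $H$ is an induced subgraph of $G$.

A \textit{theta} is a subdivision of $K_{2,3}$. A \textit{hole} is an induced cycle of length at least $4$. A \textit{wheel} $(C,v)$ is a hole $C$ with a vertex $v\notin C$ that has at least three neighbors on $C$. See~\cite{ct} for pyramids and prisms. All Truemper configurations have treewidth at most $3$.

Containing a given forbidden structure is expressible in monadic second-order logic with vertex and edge sets (MSO). As in~\cite{ct}, our algorithms rest on the following.

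\begin{theorem*}[Courcelle~\cite{courcelle}]
Given an MSO sentence and an integer $w$, one can decide whether some graph of treewidth at most $w$ satisfies the sentence.
\end{theorem*}

\subsection{Post systems}

A \textit{Post system} $\Pi=(I,A,g,h,E)$ consists of disjoint finite sets $I$ of \textit{indices} and $A$ of \textit{letters}, morphisms $g,h:I^*\to A^*$ sending every index to a nonempty word, and a set $E\subseteq I\times I$. It is \textit{standard} if $E=I\times I$. A \textit{solution} is a nonempty word $z=z_1\cdots z_n\in I^*$ with $g(z)=h(z)$ and $(z_t,z_{t+1})\in E$ for all $t<n$.

\begin{theorem*}[\cite{post}; {\cite[Section~5.2]{sipser}}]\leavevmode
\begin{enumerate}
\item It is undecidable whether a given standard Post system has a solution.
\item There is a standard Post system for which it is undecidable, given a nonempty $w\in A^*$, whether $w\,g(z)=h(z)$ for some $z\in I^*$.
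\end{enumerate}
\end{theorem*}

The second statement is the textbook reduction to the modified correspondence problem, applied to a universal machine: only the first domino depends on the machine's input. We need a variant.

\begin{lemma}\label{lem:prefix}
There is a Post system for which it is undecidable, given $p\in I^*$ such that $h(p)$ is a proper prefix of $g(p)$, whether some solution begins with $p$.
\end{lemma}
\begin{proof}
Start from the system in the second statement. Add a letter $d$, an index $e$, and indices $e_a,f_a$ for each old letter $a$. Put $g(e)=dd$ and $g(e_a)=g(f_a)=a$, and let $h$ send every new index to $d$. Let $E$ allow any index after $e$ or $e_a$, and only old indices after $f_a$ or an old index. For $w=w_1\cdots w_n$ let $p=e^ne_{w_1}\cdots e_{w_{n-1}}f_{w_n}$. Then $g(p)=d^{2n}w$ and $h(p)=d^{2n}$. So the solutions beginning with $p$ are the words $pz$ where $z$ consists of old indices and $w\,g(z)=h(z)$.
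\end{proof}

For $z=z_1\cdots z_n\in I^*$, put
\[ u(z)=z_1g(z_1)\cdots z_ng(z_n),\qquad v(z)=z_1h(z_1)\cdots z_nh(z_n). \]
If $h(z)$ is a prefix of $g(z)$, we \textit{pair} the position of the $t$th index of $v(z)$ with that of the $t$th index of $u(z)$, and likewise for the $t$th letters. Paired positions hold the same index or letter. If $z$ is a solution, then every position of both words is paired.

\section{The general induced minor problem}\label{sec:undecidable}

In this section we prove Theorem~\ref{thm:main}. We first describe graphs in which induced minors are easy to control. We then encode a Post system by local rules on these graphs.

\subsection{Divisions}

A \textit{division} of $G$ is an ordered partition $(X,Y)$ of $V(G)$ into two possibly empty \textit{sides}, such that every vertex has at most two neighbors on its own side and at most one non-neighbor on the other side. This non-neighbor, if it exists, is its \textit{partner}. A division restricts to a division of every induced subgraph.

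\begin{lemma}\label{lem:unique}
A graph with at least $15$ vertices has at most one division, up to exchanging the sides.
\end{lemma}
\begin{proof}
For distinct vertices $a,b$, count the other vertices adjacent to exactly one of them. The neighborhood of any vertex differs from the opposite side in at most three vertices. So the count is at most $6$ if $a$ and $b$ are on the same side, and at least $13-6=7$ otherwise.
\end{proof}

A \textit{double ring} is a graph with a division in which each side induces a cycle plus two isolated vertices. Let $H_0$ be the double ring whose cycles are triangles $a_1a_2a_3$ and $b_1b_2b_3$, and whose only non-edges between the sides are $a_1b_1$ and $a_2b_2$.

\begin{lemma}\label{lem:model}
Let $G$ have a division $(X,Y)$, and consider a model of a double ring $H$ in $G$. The branch sets of one side of $H$ lie in $X$, and those of the other side lie in $Y$. For each of the two cycles of $H$, the union of its branch sets is a cycle component of $G[X]$ or $G[Y]$. Every vertex of $H$ with a partner has a branch set of size one.
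\end{lemma}
\begin{proof}
Every vertex of $H$ lies in a stable triple formed by a cycle vertex and the two isolated vertices of its side. Suppose that $B_a$ contains both $x\in X$ and $y\in Y$, and let $\{a,b,c\}$ be such a triple. A vertex anticomplete to $B_a$ must be the partner $\bar x$ of $x$ or the partner $\bar y$ of $y$. So $B_b$ and $B_c$ are $\{\bar x\}$ and $\{\bar y\}$. But $\bar y\in X\setminus\{x\}$, so $\bar y$ is adjacent to $\bar x$, a contradiction. Thus each branch set lies in one side.

No vertex has two partners, so three pairwise anticomplete branch sets lie in the same side. Hence each side of $H$ goes into one side of $G$. They go into different sides, since induced minors of $G[X]$ and $G[Y]$ have maximum degree at most $2$. A connected graph of maximum degree at most $2$ with a cycle as a minor is a cycle, which gives the second assertion. Finally, anticomplete nonempty subsets of $X$ and $Y$ are singletons.
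\end{proof}

\subsection{Blocks and rules}

Fix a Post system $\Pi$. The \textit{symbols} are two markers $\#$ and $\$$, the indices, and the triples $(c,\alpha,\beta)\in A\times\{1,2\}^2$. For some $\ell\ge7$, assign to the symbols $s$ distinct permutations $\pi_s$ of $\{1,\dots,\ell\}$ so that:
\begin{itemize}
\item every $\pi_s$ begins with $2,\ell,1$;
\item $\pi_\#$ is $2,\ell,1,3,4,\dots,\ell-1$;
\item for $s\ne\#$, no two consecutive entries of $\pi_s$ differ by $1$.
\end{itemize}
There are enough permutations when $\ell$ is large: after $2,\ell,1$, list the remaining odd values in any order ending with $3$, then the remaining even values in any order starting with $6$.

Let $(X,Y)$ be a division of a graph. A \textit{segment} is a path on $\ell$ vertices inside one side, with a direction. For a segment $\sigma$ and $t\ge0$, let $\sigma+t$ be the segment obtained by sliding $\sigma$ forward $t\ell$ steps along its component of that side. This is always defined if the component is a cycle, and is undefined if we run off the end of a path.

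An \textit{$s$-block} is a pair $(\sigma,\tau)$ of segments $\sigma=x_1\cdots x_\ell$ in $X$ and $\tau=y_1\cdots y_\ell$ in $Y$ such that $x_i$ has partner $y_{\pi_s(i)}$ for all $i$. We then say that $\sigma$ and $\tau$ \textit{have symbol} $s$. In a block, $\tau$ starts with the partners of $x_3,x_1$, and $\sigma$ starts with the partners of $y_2,y_\ell$. A segment is determined by its first two vertices, so it lies in at most one block and has at most one symbol.

A \textit{bond} is a pair of edges $xx'$ in $X$ and $yy'$ in $Y$ such that $y,y'$ are the partners of $x,x'$. Here are the \textit{rules}. Each applies only when all the segments it names are defined.
\begin{enumerate}[label=(R\arabic*)]
\item If each edge of a bond is the middle edge of a non-backtracking walk of length $2\ell-1$ in its side, then some $\#$-block has all its vertices on these two walks.
\item If $(\sigma,\tau)$ is a $\#$-block, then $(\sigma+1,\tau+1)$ is a $\$$-block, $(\sigma+2,\tau+2)$ is an $i$-block for some $i\in I$, and $(\sigma+3,\tau+3)$ is a block.
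\item If $(\sigma,\tau)$ is an $i$-block with $i\in I$, then $(\sigma+1+|g(i)|,\ \tau+1+|h(i)|)$ is a $\#$-block or a $j$-block with $(i,j)\in E$.
\item If $(\sigma,\tau)$ is a $(c,\alpha,\beta)$-block, then $(\sigma+\alpha,\tau+\beta)$ is a block.
\item Let a segment $\sigma$ in $X$ have symbol $i\in I$, and let $1\le t\le|g(i)|$. If $\sigma+t$ has a symbol, then it is a triple $(c,\alpha,\beta)$, where $c$ is the $t$th letter of $g(i)$, and $\alpha=2$ exactly when $t=|g(i)|$. The same holds in $Y$, with $h$ and $\beta$ in place of $g$ and $\alpha$.
\item The reversed division $(Y,X)$ has no $\#$-block.
\end{enumerate}
Let $\Dc_\Pi$ be the class of graphs that have a division which obeys the rules or has a side of size at most $3$.

\begin{lemma}\label{lem:finite}
From $\Pi$ one can compute a finite set $\Fc_\Pi$ such that $\Dc_\Pi$ is the class of $\Fc_\Pi$-free graphs. It is also the class of graphs with no induced topological minor in $\Fc_\Pi$.
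\end{lemma}
\begin{proof}
Let $\mu$ be the largest length of a word $g(i)$ or $h(i)$, and let $r=2(\mu+3)\ell$. A violation of a rule in an induced subgraph is also a violation in the whole graph, so $\Dc_\Pi$ is hereditary. Conversely, any violation is witnessed by at most $r$ vertices: those of the walks and blocks involved and those passed over while sliding. Let $\Fc_\Pi$ consist of the graphs outside $\Dc_\Pi$ with at most $N=2r+23$ vertices.

Suppose that $G$ is $\Fc_\Pi$-free but not in $\Dc_\Pi$. Then $G$ has more than $N$ vertices. Fix a set $Z$ of $15$ vertices and a division of $G[Z]$. By Lemma~\ref{lem:unique}, this division extends uniquely to each set $U\supseteq Z$ with $|U|\le N$, and these extensions agree where they overlap. So they define a partition $(X,Y)$ of $V(G)$. It is a division, since a failure would be visible on four vertices.

As $G\notin\Dc_\Pi$, both sides have at least four vertices, and both $(X,Y)$ and $(Y,X)$ violate a rule. Let $U$ consist of $Z$, four vertices from each side, and witnesses for the two violations. Then $|U|\le N$, and $G[U]\notin\Dc_\Pi$ by Lemma~\ref{lem:unique}. This is a contradiction.

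For the last assertion, it suffices to show that $\Dc_\Pi$ is closed under replacing a vertex $x$ of degree $2$ by an edge between its neighbors. Say $x\in X$. Then $|Y|\le3$. The replacement increases no degree inside $X$ and creates no non-edge. So $(X\setminus\{x\},Y)$ is a division of the new graph with a side of size at most $3$.
\end{proof}

\subsection{Rules and solutions}

Put $\bar u(z)=\#\,\$\,u(z)$ and $\bar v(z)=\#\,\$\,v(z)$, with positions numbered from $0$.

\begin{lemma}\label{lem:sound}
Let $(X,Y)$ obey the rules, and let $(\sigma,\tau)$ be a $\#$-block whose segments lie on cycles of $G[X]$ and $G[Y]$. Then $\Pi$ has a solution $z_1\cdots z_n$ such that $\tau+|\bar v(z_1\cdots z_t)|$ has symbol $z_{t+1}$ for $0\le t<n$, and symbol $\#$ for $t=n$.
\end{lemma}
\begin{proof}
Write $[a,b]$ for $(\sigma+a,\tau+b)$. By (R2), $[2,2]$ is a $z_1$-block for some index $z_1$. Repeated use of (R3) gives indices $z_2,z_3,\dots$, with consecutive pairs in $E$, such that $[\,|\bar u(z_1\cdots z_t)|,|\bar v(z_1\cdots z_t)|\,]$ is a $z_{t+1}$-block. This goes on until we meet a $\#$-block. If we never do, then by (R5) no segment $\sigma+a$ with $a\ge2$ has symbol $\#$. This is false, as $\sigma+a=\sigma$ when $a$ is the length of the cycle. So we obtain a word $z=z_1\cdots z_n$ such that $[\,|\bar u(z)|,|\bar v(z)|\,]$ is a $\#$-block. It remains to prove that $g(z)=h(z)$.

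Let $a_1<\dots<a_k$ and $b_1<\dots<b_{k'}$ be the positions of the letters in $\bar u(z)$ and $\bar v(z)$. Put $a_{k+1}=|\bar u(z)|+1$ and $b_{k'+1}=|\bar v(z)|+1$. By (R2), $[a_{k+1},b_{k'+1}]$ is a $\$$-block and $[a_1,b_1]=[3,3]$ is a block.

Suppose that $[a_t,b_t]$ is a block, where $t\le\min(k,k')$. By (R5), its symbol is $(c,\ a_{t+1}-a_t,\ b_{t+1}-b_t)$, where $c$ is the $t$th letter of both $g(z)$ and $h(z)$. By (R4), $[a_{t+1},b_{t+1}]$ is a block. By induction, the first $\min(k,k')$ letters of $g(z)$ and $h(z)$ agree, and $[a_t,b_t]$ is a block for $t=\min(k,k')+1$. One segment of this block has symbol $\$$, so both do. By (R5), neither is at the position of a letter. Hence $k=k'$.
\end{proof}

Now let $z$ be a solution. Extend the pairing of positions to $\bar u(z)$ and $\bar v(z)$ by pairing equal markers. A pair of markers or of indices has that marker or index as its symbol. A pair of occurrences of a letter $c$ has symbol $(c,\alpha,\beta)$, where $\alpha=2$ exactly when the occurrence in $\bar u(z)$ ends its factor $g(z_t)$, and $\beta$ is defined likewise from $\bar v(z)$.

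We define a double ring $G_z$. Its cycle in $X$ is a succession of disjoint segments, one for each position of $\bar u(z)$, in order and all directed forward. Its cycle in $Y$ is built in the same way from $\bar v(z)$. For each pair of positions with symbol $s$, the two corresponding segments form an $s$-block, which we call \textit{intended}. There are no other non-edges between the sides.

\begin{lemma}\label{lem:complete}
The graph $G_z$ belongs to $\Dc_\Pi$ and has $H_0$ as an induced minor.
\end{lemma}
\begin{proof}
Let $\sigma'$ in $X$ and $\tau'$ in $Y$ be segments such that $\tau'$ consists of the partners of the vertices of $\sigma'$. We claim that they have the vertex sets of an intended block. Take an intended $s$-block $(\sigma,\tau)$ such that $\sigma$ meets $\sigma'$, and suppose that these two have different vertex sets. Both cycles have length at least $4\ell$. So $\sigma\cap\sigma'$ is a proper initial or final part of $\sigma$, and its set of partners $\tau\cap\tau'$ is a proper initial or final part of $\tau$. Taking complements if necessary, $\pi_s$ maps a nonempty proper initial interval of $\{1,\dots,\ell\}$ onto an initial or final interval. But such an image is $\{2\}$, or is $\{2,\ell\}$, or contains both $1$ and $\ell$. This proves the claim.

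In any block $(\sigma,\tau)$, the partners of the ends of $\tau$ are the second and third vertices of $\sigma$. This determines the direction of $\sigma$, so every block of $G_z$ is intended. Rules (R2)--(R5) now hold by construction. In particular, the last pair of indices leads to the $\#$-block, and the last pair of letters leads to the $\$$-block.

An edge of $X$ between two intended segments is in no bond, because the first vertex of the later segment has a partner whose two neighbors in $Y$ lie in the same block. By the choice of the permutations, every bond therefore lies inside the $\#$-block. This gives (R1).

A $\#$-block of $(Y,X)$ would contain a bond, so by the claim it would occupy the vertices of the intended $\#$-block. The ends of its segment in $X$ would have adjacent partners. But these partners are $y_2$ and $y_{\ell-1}$, which are nonadjacent. This gives (R6).

Finally, keep the four vertices of one bond and contract the rest of each cycle to a single vertex. Each new vertex is adjacent to the whole opposite side, so we obtain $H_0$.
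\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first statement, we show that $\Pi$ has a solution if and only if $H_0$ is an induced minor of some $G\in\Dc_\Pi$. One direction is Lemma~\ref{lem:complete}. For the other, take a division witnessing $G\in\Dc_\Pi$. By Lemma~\ref{lem:model}, both sides have at least five vertices, so the rules hold. By the same lemma, there is a bond whose edges lie on cycles of the two sides. By (R1) there is a $\#$-block on these cycles, and Lemma~\ref{lem:sound} gives a solution.

For the second statement, take $\Pi$ from Lemma~\ref{lem:prefix} and put $\Fc_0=\Fc_\Pi$. Given $p$, build a double ring $H_p$ from $\bar u(p)$ and $\bar v(p)$ as we built $G_z$, except that each cycle is closed through one extra vertex. The extra vertices and the vertices in segments at unpaired positions have no partners. Every position of $\bar v(p)$ is paired.

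If a solution $z$ begins with $p$, then $z\ne p$. Contracting the part of each cycle of $G_z$ that follows $\bar u(p)$ or $\bar v(p)$ gives $H_p$.

Conversely, let $G\in\Dc_\Pi$ have $H_p$ as an induced minor. As before, $G$ has a division $(X,Y)$ obeying the rules. By Lemma~\ref{lem:model}, the vertices of $H_p$ with partners appear in $G$ as an induced subgraph. By (R6), the first side of $H_p$ goes into $X$. So $G$ has a $\#$-block $(\sigma,\tau)$ on two cycles, and $\tau+|\bar v(p_1\cdots p_t)|$ has symbol $p_{t+1}$ for $0\le t<|p|$. A segment has at most one symbol, so by induction on $t$ the solution given by Lemma~\ref{lem:sound} begins with $p$.

Both statements, and their versions for induced topological minors, now follow from Lemma~\ref{lem:finite}.
\end{proof}

We remark that this also proves~\cite[Theorem~1.6]{ct} for one explicit pathograph. In the language of that paper, take $H_0$, delete the edge $a_3b_3$, and replace $a_1a_3$ and $b_1b_3$ by urpaths. Join the urpaths by a rung, and join each by spokes to all vertices of the opposite side. Every $G_z$ is a realization, and every realization contracts to $H_0$. So there is an $\Fc_\Pi$-free realization exactly when $\Pi$ has a solution.

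\section{The sparse case}\label{sec:sparse}

In this section we prove Theorem~\ref{thm:sparse}. As in~\cite{ct}, we color vertices by attaching them to a gadget made of large cliques. Forbidden induced minors will force every vertex on two paths to have at least one color and at least one neighbor on the other path. The degree condition will turn ``at least one'' into ``exactly one''.

\subsection{Diagrams}

Fix a standard Post system $\Pi$. For $i\in I$, introduce \textit{colors} $(i,t)_P$ for $0\le t\le|g(i)|$ and $(i,t)_Q$ for $0\le t\le|h(i)|$. The \textit{value} of a color is $i$ if $t=0$, and otherwise is the $t$th letter of $g(i)$ or $h(i)$ respectively. Let $\Lambda_P$ consist of the colors $(i,t)_P$ and two more elements $s_P,t_P$. Define $\Lambda_Q$ likewise, and put $\Lambda=\Lambda_P\cup\Lambda_Q$. Let $K$ be a disjoint union of cliques $K_\lambda$, $\lambda\in\Lambda$, with $\lambda\in K_\lambda$, whose sizes are distinct and at least $|\Lambda|+5$. Put $n=|V(K)|$.

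A \textit{diagram} is a graph $D$ whose vertices are partitioned into an induced copy of $K$, two nonempty induced paths $P$ and $Q$, each with a direction, and possibly one more vertex $r$, such that:
\begin{itemize}
\item the neighbors in $K$ of $P$, $Q$ and $r$ lie in $\Lambda_P$, $\Lambda_Q$ and $\Lambda$ respectively;
\item on $P$, the vertex $s_P$ is adjacent exactly to the first vertex and $t_P$ exactly to the last, and likewise for $Q$;
\item $D-K$ is connected.
\end{itemize}
A vertex of $P\cup Q$ is \textit{plain} if it is adjacent to exactly one color. It then inherits that color and its value. A diagram is \textit{faulty} if any of the following holds.
\begin{enumerate}[label=(F\arabic*)]
\item The vertex $r$ is present.
\item Some vertex of $P\cup Q$ is adjacent to no color, or to no vertex of the other path.
\item The first vertex of $P$ is plain with a color not of the form $(i,0)_P$; or the last is plain with a color not of the form $(i,|g(i)|)_P$; or two consecutive vertices are plain with colors of neither of the forms $(i,t)_P,(i,t+1)_P$ and $(i,|g(i)|)_P,(j,0)_P$. The same counts for $Q$, with $h$ in place of $g$.
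\item An edge between $P$ and $Q$ joins plain vertices with different values.
\item There are edges $pq'$ and $p'q$ with $p$ before $p'$ on $P$ and $q$ before $q'$ on $Q$, where the four vertices are plain and their values are all in $I$ or all in $A$.
\end{enumerate}
Let $\Fc$ be the set of faulty diagrams with at most five vertices on each path. Each fault singles out at most two vertices on each path, and it survives when the remaining subpaths are contracted to single vertices. So every faulty diagram has an induced minor in $\Fc$.

For a solution $z$, let $D_z$ be the diagram without $r$ whose paths have one plain vertex for each position of $u(z)$ and $v(z)$, colored in the natural way, with edges between paired positions. Every vertex of $D_z-K$ has degree $4$ in $D_z$. Moreover, $D_z-K$ is planar: draw $P$ and $Q$ as parallel lines along a cylinder, with the edges between indices in one strip and the edges between letters in the other.

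Consecutive vertices on a path of $D_z$ have different colors. So if we contract some edges of $P$ and $Q$, the plain vertices of the result are exactly the untouched ones. It follows that no such contraction of $D_z$ is faulty.

\begin{lemma}\label{lem:rigid}
Let $G$ be obtained from $n+1$ copies of $D_z$ by identifying their copies of $K$. Then no faulty diagram is an induced minor of $G$.
\end{lemma}
\begin{proof}
Consider a model of a diagram $D$ in $G$. Let $G_0=G-(K\setminus\Lambda)$. Since $G_0-\Lambda$ is planar, $G_0$ has no clique minor of order $|\Lambda|+5$.

Fix $\lambda$ and consider the branch sets of the clique $K_\lambda$ of $D$. One of them lies inside $K_\mu\setminus\{\mu\}$ for some $\mu$, as otherwise their intersections with $G_0$ would form a clique model in $G_0$. The others are adjacent to it, so they all meet $K_\mu$, and $|K_\mu|\ge|K_\lambda|$. The models of different cliques are anticomplete, so the map $\lambda\mapsto\mu$ is injective. As the sizes are distinct, it is the identity.

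Thus the branch sets of $K_\lambda$ contain one vertex of $K_\lambda$ each, and only the one containing $\lambda$ can have a vertex or a neighbor outside $K_\lambda$. If $\lambda$ has a neighbor in $D-K$, it follows that $\lambda\in B_\lambda$. Otherwise $K_\lambda$ is a component of $D$, and we permute its branch sets so that $\lambda\in B_\lambda$.

The branch sets of $D-K$ avoid $K$. Every vertex in a copy of the second path of $D_z$ has a neighbor in $\Lambda_Q$, so the branch sets of $P$ all lie in one copy of the first path. Every neighbor of $s_P$ or $t_P$ in $G-K$ is adjacent to a color, so $B_{s_P}=\{s_P\}$ and $B_{t_P}=\{t_P\}$. Hence the branch sets of $P$ cover both ends of that copy, and therefore all of it. Likewise, the branch sets of $Q$ cover a copy of the second path.

Since $D-K$ is connected, all its branch sets lie in one copy of $D_z-K$. This leaves no room for $r$, and the branch sets of $K$ avoid this copy. The copy has no outside neighbors except in $\Lambda$. So $D$ is obtained from $D_z$ by contracting edges of the two paths, and it is not faulty.
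\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Form $H$ from $K$ by adding $n+1$ disjoint edges $p_jq_j$, with each $p_j$ adjacent to all of $\Lambda_P$ and each $q_j$ adjacent to all of $\Lambda_Q$. If $\Pi$ has a solution that uses every index, then the graph of Lemma~\ref{lem:rigid} shows that $(H,\Fc,n)$ is a yes-instance.

Conversely, let $G$ show that $(H,\Fc,n)$ is a yes-instance, and take a model of $H$ in $G$. For some $j$, all vertices of $B=B_{p_j}\cup B_{q_j}$ have degree at most $4$. Contract the branch sets of $K$. Let $P$ be a shortest path in $B_{p_j}$ from a neighbor of $s_P$ to a neighbor of $t_P$, and choose $Q$ in $B_{q_j}$ likewise. If $P$ and $Q$ are anticomplete, take a component of $B\setminus(P\cup Q)$ with neighbors in both, and contract it to a vertex $r$. Deleting everything else leaves a diagram. It is not faulty, since $G$ has no induced minor in $\Fc$.

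Each vertex of $P$ has two neighbors in $P\cup\{s_P,t_P\}$. By (F2) it is also adjacent to a color and to a vertex of $Q$. As its degree is at most $4$, it is plain and has exactly one neighbor on $Q$. The same holds with $P$ and $Q$ exchanged. By (F3), the values along $P$ and $Q$ spell $u(z)$ and $v(z')$ for some nonempty $z,z'$. By (F4) and (F5), $z=z'$ and $g(z)=h(z')$. So $\Pi$ has a solution.

Consequently, a standard Post system has a solution if and only if its restriction to some nonempty set of indices produces a yes-instance. An algorithm for our problem would therefore decide Post's problem.
\end{proof}

\section{The remaining containment relations}\label{sec:decidable}

In this section we prove Theorems~\ref{thm:noim} and~\ref{thm:dichotomy}. We use the irrelevant vertex theorem of Robertson and Seymour. By~\cite{cgktw}, one may take $w(k)=2^{\mathrm{poly}(k)}$ in it.

\begin{theorem*}[\cite{rs13,rs22,cgktw}]
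There is a computable function $w$ with the following property. If at most $k$ given pairs of vertices in a graph of treewidth greater than $w(k)$ can be joined by disjoint paths, then they can be joined by disjoint paths whose union misses a vertex.
\end{theorem*}

\begin{proof}[Proof of Theorem~\ref{thm:noim}]
For each structure forbidden in $\Sc'$, we must decide whether some $G\in\Sc$ contains it. As $\Sc$ is hereditary, we may assume that no proper induced subgraph of $G$ contains it. By Courcelle's theorem, it suffices to compute a bound on the treewidth of such a graph $G$.

For a Truemper configuration the bound is $3$. For a subgraph, induced subgraph or induced topological minor $H$, the graph $G$ has $|V(H)|$ vertices or is a subdivision of $H$, so $|V(H)|$ is a bound.

For a topological minor $H$, the graph $G$ has a subdivision $H'$ of $H$ as a spanning subgraph. Let $Z$ consist of the original vertices of $H$ and the middle vertices of the edges subdivided exactly once. Then $H'-Z$ is a union of at most $|E(H)|$ disjoint paths. Any disjoint paths in $G-Z$ with the same ends again give a subdivision of $H$, so by minimality they cover $G-Z$. Hence $G$ has treewidth at most $w(|E(H)|)+|V(H)|+|E(H)|$.

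Finally, a forbidden minor $H$ can be replaced by finitely many forbidden topological minors, namely the graphs with at most $|V(H)|+4|E(H)|$ vertices that have $H$ as a minor. To see this, keep one edge of a minor model for each edge of $H$. Reduce each branch set to a minimal tree containing its ends of these edges, and suppress the other vertices of degree $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Case 1 is decidable by Theorem~\ref{thm:noim}. In cases 2 and 3, it remains to decide whether a given $H$ is an induced minor of a member of $\Sc$. In case 2, which is due to~\cite{ct}, the class $\Sc$ is closed under deleting edges. So it is equivalent to ask whether $H$ is a minor of a member of $\Sc$, and Theorem~\ref{thm:noim} applies. In case 3, the class $\Sc$ is closed under induced minors, so we just test whether $H\in\Sc$.

Suppose that none of the three cases holds. Then $\Bc$ contains the induced minor relation. If $\Ac$ contains the induced subgraph or induced topological minor relation, Theorem~\ref{thm:main} gives undecidability. Otherwise $\Ac$ contains the induced minor relation and at least one of the subgraph and topological minor relations. Consider the graphs with at most $6(n+1)$ vertices, at least $n+1$ of which have degree at least $5$. Forbidding them, either as subgraphs or as topological minors, says exactly that at most $n$ vertices have degree at least $5$. So Theorem~\ref{thm:sparse} gives undecidability.
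\end{proof}

\section{The (theta, triangle)-free case}\label{sec:theta}

In this section we prove Theorems~\ref{thm:theta} and~\ref{thm:cover}. We often use two facts about (theta, triangle)-free graphs. No vertex outside a hole has exactly two neighbors on it, and two nonadjacent vertices have at most two common neighbors.

\subsection{Thetas and wheels}

The first lemma rests on a known fact about induced trees in triangle-free graphs~\cite{dp}. The second is due to Radovanovi\'c and Vu\v{s}kovi\'c~\cite{rv}, and the third is a variant of their decomposition by star cutsets. We prove all three in the form we need.

\begin{lemma}\label{lem:three}
Let $D,D'$ be anticomplete connected sets in a triangle-free graph. Let $t_1,t_2,t_3\notin D\cup D'$ be pairwise nonadjacent, each with exactly one neighbor in $D$ and exactly one in $D'$. Then the graph has an induced theta.
\end{lemma}
\begin{proof}
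Choose an induced $t_1$-$t_2$ path $T$ with interior in $D$ and a path $U$ in $D\cup\{t_3\}$ from $t_3$ to $T$, so that $U$ is as short as possible. Let $u$ be the last vertex of $U$ before $T$. If $u$ has two neighbors on $T$, then $u\in D$. Its first and last neighbors on $T$ are nonadjacent, and rerouting $T$ through $u$ between them shortens $U$. So $T\cup U$ is an induced subdivided claw with leaves $t_1,t_2,t_3$. There is another one through $D'$, and together they form a theta.
\end{proof}

\begin{lemma}\label{lem:cube}
If a (theta, triangle)-free graph $G$ has the cube as a proper induced subgraph, then $G$ has a (possibly empty) clique cutset.
\end{lemma}
\begin{proof}
Let $K$ be the cube. Deleting two antipodal vertices from $K$ leaves a hole. No outside vertex has two neighbors in $K$: neighbors at distance $1$ or $2$ give a triangle or a $K_{2,3}$, and otherwise it has exactly two neighbors on one of these holes.

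If there is no clique cutset, take a minimal connected set $Q$ in $G-K$ with two nonadjacent neighbors $u,u'\in K$. Then $Q$ is an induced path with ends adjacent to $u$ and $u'$. By minimality, its interior has at most one neighbor in $K$, and that neighbor is adjacent to both $u$ and $u'$. Some hole of $K$ contains $u,u'$ and avoids this neighbor. It forms a theta with $Q$.
\end{proof}

\begin{lemma}\label{lem:wheel}
Let $(C,v)$ be a wheel in a (theta, triangle, cube)-free graph $G$.
\begin{enumerate}
\item The hole $C$ meets at least three components of $G-N[v]$.
\item If $a\in C\cap N(v)$ has degree $3$ in $G$, then its two neighbors on $C$ lie in different components of $G-N[v]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the neighbors of $v$ on $C$ \textit{pins}, and the subpaths of $C$ between consecutive pins \textit{sectors}. Pins are pairwise nonadjacent. We first show:
\begin{itemize}
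\item[($*$)] If $q\notin C\cup N[v]$ has a neighbor in the interior of a sector $S$, then each neighbor of $q$ on $C$ is in $S$ or adjacent to an end of $S$.
\end{itemize}
The remaining vertices of $C$ form a path that contains a pin. If $q$ has a neighbor there, we get an induced $q$-$v$ path whose interior is anticomplete to $S$. If $q$ has just one neighbor in $S$, this path forms a theta with $S$. Otherwise it does so once we delete the part of $S$ strictly between the first and last neighbors of $q$. This proves ($*$).

We use induction on the number of pins. If the interiors of the sectors lie in pairwise different components of $G-N[v]$, we are done. Otherwise some connected set $Q$, disjoint from $C\cup N[v]$, has neighbors in the interiors of two sectors $S\ne S'$. Both conclusions are unaffected if we replace $C$ by a hole with the same pins in the same order and with corresponding sector interiors in the same components. Choose such a hole and $Q$ so that $|Q|$ is minimum.

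Suppose that $Q=\{q\}$. By ($*$), $S$ and $S'$ share a pin $w$, and the only neighbors of $q$ in their interiors are the two neighbors of $w$ on $C$. Now $q$ has a third neighbor on $C$. It is not a pin, since by ($*$) it would be $w$, giving a triangle. So it is interior to a third sector. Applying the same reasoning to each pair of these three sectors shows that there are no other sectors and that each has a single interior vertex. Then $C\cup\{v,q\}$ is a cube, a contradiction.

Hence $Q$ is an induced path $q_1\cdots q_n$ with $n\ge2$, and the only edges from $Q$ to sector interiors join $q_1$ to $S$ and $q_n$ to $S'$. By ($*$), all neighbors of $q_1$ on $C$ are in $S$. If there were several, we could reroute $S$ through $q_1$ and replace $Q$ by $Q-q_1$. So $q_1$ has a unique neighbor $c$ on $C$, and similarly $q_n$ has a unique neighbor $c'$. The neighbors on $C$ of any other $q_i$ are common neighbors of $q_i$ and $v$. So there are at most two of them, and hence at most one.

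List the neighbors on $C$ of $q_1,\dots,q_n$ in order. Consecutive entries are equal or adjacent, as otherwise $C$ and a subpath of $Q$ form a theta. The first and last entries $c,c'$ are distinct and nonadjacent, and all other entries are pins. So there are other entries, and they all equal one pin $w$, adjacent to both $c$ and $c'$. In particular, $w$ has degree at least $4$.

Now $C'=(C-w)\cup Q$ is a hole on which $v$ has at least two neighbors. So $(C',v)$ is a wheel with one pin fewer. It meets the same components of $G-N[v]$ as $C$ does, and at each remaining pin the two neighbors on the hole are unchanged. Both statements follow by induction.
\end{proof}

\subsection{Bundles}

A \textit{bundle} of size $m$ is a set of $m$ internally disjoint induced paths between the same two nonadjacent vertices. Its \textit{interior} is the union of their interiors. The next lemma lets us remove the covering paths from a bundle one at a time. Its first step adapts a method from the series of papers containing~\cite{aachs8}.

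\begin{lemma}\label{lem:bundle}
Let $m\ge1$, and let $G$ be a (theta, triangle, cube)-free graph having a bundle of size $10^5m$ with interior $W$. There is a vertex $v\in W$ such that, for every induced path $P$ through $v$, some bundle of size $m$ has its interior in $W\setminus P$.
\end{lemma}
\begin{proof}
\textit{Step 1: many wheels with a common center.} Let $a,b$ be the ends of the bundle. At most two of its paths have length $2$. Keep $M=125\cdot81m$ of the others. Let $x_i$ be the neighbor of $a$ on the $i$th path, and let $R_i$ be the rest of its interior. For $i\ne j$, draw an arc $i\to j$ if $x_i$ has a neighbor in $R_j$. Any three indices $i,j,k$ span an arc, by Lemma~\ref{lem:three} with $D=\{a\}$ and $D'=R_i\cup R_j\cup R_k\cup\{b\}$. By Tur\'an's theorem, the average in-degree is at least $d=(M-2)/4$. By convexity, some three indices have at least
\[ M\binom d3\Big/\binom M3\ \ge\ M\Big(\frac{M-10}{4M}\Big)^3\ \ge\ \frac M{125}\ =\ 81m \]
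common out-neighbors.

So three of the vertices $x_i$ all have neighbors in each of $81m$ paths $R_j$. A minimal subpath of $R_j$ containing neighbors of all three is the interior of an induced path between two of them. By the pigeonhole principle, we can name the three vertices $x,v,z$ so that there are internally disjoint induced $x$-$z$ paths $T_1,\dots,T_{27m}$ with the following property: the interior of each lies in $W\setminus N[a]$ and contains a neighbor of $v$. Then $T_j\cup\{a\}$ is a hole on which $v$ has at least two neighbors, so it forms a wheel with $v$.

\smallskip
\textit{Step 2: a separator that avoids $P$.} Let $P$ be an induced path through $v$. It meets at most two components of $G-N[v]$. Let $Z$ be the union of the other components, and let $G'$ be the subgraph induced by all the $T_j$. We claim that every $x$-$z$ path in $G'$ meets $Z$.

In the graph induced by $V(G')\cup\{a,v\}$, the vertex $a$ has degree $3$. By Lemma~\ref{lem:wheel}(2) applied to that graph, every induced $x$-$z$ path $T$ in $G'$ contains a neighbor of $v$. So $(T\cup\{a\},v)$ is a wheel. By Lemma~\ref{lem:wheel}(1) applied to $G$, the path $T$ meets three components of $G-N[v]$. This proves the claim.

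\smallskip
\textit{Step 3: finding the new bundle.} Suppose that some $u\in Z$ has neighbors in the interiors of at least $m+3$ paths $T_j$. Discard the one with $u$ in its interior, if any. In each of the other interiors, take a minimal subpath from a neighbor of $u$ to a neighbor of $v$. All its vertices except the last lie in the same component of $G-N[v]$ as $u$, and hence avoid $P$. Since $P$ contains at most two neighbors of $v$, at least $m$ of these subpaths avoid $P$ entirely. They give the required bundle, between $u$ and $v$.

So assume that each vertex of $Z$ has neighbors in at most $m+2$ of the interiors. We will find a theta. By our assumption $x,z\notin Z$. Let $D_0$ be the component of $G'-Z$ containing $x$. By Step 2, $z\notin D_0$. Going along $T_j$ from $x$ to $z$, let $y_j$ be the last vertex with a neighbor in $D_0$. Neither $y_j$ nor any later vertex is in $D_0$, since its successor would then have a neighbor in $D_0$. Hence $y_j\in Z$.

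The neighbors of $y_j$ outside $Z$ are adjacent to $v$, so there are at most two of them. If $y_j$ has one neighbor in $D_0$, put $t_j=y_j$. If it has two, let $t_j$ be its successor on $T_j$, which must then lie in $Z$.

For $i\ne j$, draw an arc $i\to j$ if $y_i$ or $t_i$ has a neighbor in the interior of $T_j$. All out-degrees are at most $2(m+2)\le6m$, so the underlying graph has average degree at most $12m$. As $27m/(12m+1)>2$, some three indices, say $1,2,3$, span no arc. Let $D$ consist of $D_0$ and those $y_j$ with $j\le3$ and $y_j\ne t_j$. Let $D'$ consist of the vertices after $t_j$ on $T_j$, for $j\le3$; it is connected through $z$. The sets $D,D'$ are anticomplete, the vertices $t_1,t_2,t_3$ are pairwise nonadjacent, and each has exactly one neighbor in each set. Lemma~\ref{lem:three} gives a theta, a contradiction.
\end{proof}

\subsection{Completing the proof}

We need two more results. The first says that graphs without a large block form a clean class, in the terminology of its source.

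\begin{theorem*}[Abrishami, Alecu, Chudnovsky, Hajebi and Spirkl~\cite{aachs7}]
For all $m$ and $t$, every graph of sufficiently large treewidth has one of the following:
\begin{itemize}
\item $m$ vertices, every nonadjacent pair of which is joined by $m$ internally disjoint paths;
\item an induced $K_t$, $K_{t,t}$, subdivision of the $t\times t$ wall, or line graph of such a subdivision.
\end{itemize}
\end{theorem*}

\begin{theorem*}[Robertson, Seymour and Thomas~\cite{rst}]
Every graph of treewidth greater than $w_r=20^{2r^5}$ has the $r\times r$ grid as a minor.
\end{theorem*}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
For $k\ge1$, let $\Cc_k$ be the class of (theta, triangle)-free graphs with no bundle of size $10^{5k}$. For large $t$, each of the four induced subgraphs above contains a triangle or a theta. Also, among any three vertices of a triangle-free graph, two are nonadjacent. So $\Cc_k$ has bounded treewidth.

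We can compute such a bound, because $\Cc_k$ is hereditary and MSO-definable. For $r=1,2,\dots$, use Courcelle's theorem to test whether some member of treewidth at most $w_r+1$ has the $r\times r$ grid as a minor. Eventually the answer is no, and we set $f(k)=w_r$. A member of larger treewidth would have an induced subgraph of treewidth exactly $w_r+1$, which would contradict that answer.

Now let $G$ be (theta, triangle)-free and covered by $k$ induced paths. We use induction on $|V(G)|$. If $G$ has a clique cutset, write $G=G_1\cup G_2$, where $G_1,G_2$ are proper induced subgraphs meeting in a clique. An induced path cannot leave $G_i$ and return, so each $G_i$ is covered by at most $k$ induced paths. The treewidth of $G$ is the larger of the treewidths of $G_1$ and $G_2$, and we are done.

By Lemma~\ref{lem:cube}, we may therefore assume that $G$ is the cube, in which case the bound is clear, or that $G$ is cube-free. We claim that a bundle whose interior is covered by $j$ induced paths of $G$ has size less than $10^{5j}$. This is clear for $j=0$. A counterexample for $j\ge1$ gives one for $j-1$, by Lemma~\ref{lem:bundle} with $P$ a covering path through $v$. Thus $G\in\Cc_k$.
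\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
By Theorem~\ref{thm:noim}, it suffices to decide whether a given $H$ is an induced minor of some $G\in\Sc$. Take such a $G$ with as few vertices as possible, and a model of $H$ in it. Choose a root in each branch set, and an edge of $G$ representing each edge of $H$. Join each end of a chosen edge to its root by a shortest path inside its branch set. These paths and the roots still contain a model of $H$, so they cover $G$. Hence $G$ is covered by $k=|V(H)|+2|E(H)|$ induced paths. By Theorem~\ref{thm:cover} its treewidth is at most $f(k)$, and Courcelle's theorem decides whether it exists.
\end{proof}

\end{document}
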